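# Exact anti-chiral edge currents and sliding phases of Rydberg-dressed spinwaves in a momentum-space lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinwaves of two Rydberg-dressed hyperfine states form an interacting zig-zag ladder with staggered flux in momentum space. Dynamical mean-field calculations by Li *et al.* indicated anti-chiral edge currents and sliding phases in this ladder. We treat the model exactly. In the long-range regime of that work, we prove that the equilibrium leg currents never co-propagate, for any particle number, interaction strength or temperature, and we obtain the large-system phase diagram in closed form. We then prove that an anti-chiral ground state does exist when both states are dressed in common and the lattice period is comparable to the dressing radius. For a soft-core potential it occurs at all nonzero hoppings and generic flux, with a current given in closed form. For an interaction with a single harmonic we find the exact threshold, and an exponentially degenerate sliding ground state at finite hopping.

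*Introduction—* Currents that run in opposite directions on opposite edges are a signature of quantum Hall physics [1]. They have been measured in ladders of weakly and strongly interacting bosons [2,3]. Anti-chiral currents, which run in the same direction on both edges, were proposed for free electrons in a modified Haldane ribbon [4]. In ladders they have been produced by gain and loss [5] and predicted for nonreciprocal hopping [6]. Interactions can reverse a chiral current [7], but they then reverse it on both legs.

Momentum-space lattices offer a route to anti-chiral currents in equilibrium. Collective atomic excitations coupled by standing waves form such a lattice [8], and chiral currents have been observed in its zig-zag version [9]. Li *et al.* [10] added interactions through Rydberg dressing [11]. Using bosonic dynamical mean-field theory, they reported an anti-chiral superfluid, CSF$_p$, and sliding insulating and supersolid phases. To our knowledge, neither an exact solution of this model nor a proof of an anti-chiral ground state has been given.

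In this work we provide both. We first show that the CSF$_p$ phase cannot occur in the regime of Ref. [10], and we determine the phases that do. We then identify an interaction that produces anti-chiral currents and compute them. Proofs are given in the Supplementary Material (SM). No numerical simulation is used.

*The two-leg Bose-Hubbard model—* We consider $N$ bosons on a periodic ladder with $L\ge3$ sites per leg. The Hamiltonian is $H=H_c+H_d-\sum_\sigma\mu_\sigma N_\sigma$, with $\sigma=a,b$ and

$$H_c=-\sum_i\big[h_r(b^\dagger_{i-1}a_i+a_i^\dagger b_i)+h_oe^{i\phi}(a_i^\dagger a_{i+1}-b_i^\dagger b_{i+1})+\text{H.c.}\big],$$

$$H_d=\sum_{\sigma,\sigma'}\sum_{p,i,l}\tilde V_{\sigma\sigma'}(p)\,\sigma^\dagger_{i+p}\sigma'^\dagger_{l-p}\sigma'_l\sigma_i .$$

Here $h_o,h_r>0$, and $\tilde V_{\sigma\sigma'}(p)$ is the Fourier transform of the dressed potential at momentum $2pk_c$, where $k_c=2\pi/\lambda$. The model of Ref. [10] has $\tilde V_{ab}=0$.

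The hopping is diagonal in the real-space position [9], and so is the interaction. Each boson therefore carries a conserved angle $\theta_m\in\phi+2\pi\mathbb Z/L$, which is its position within one optical period. It also carries a pseudospin, with $\tau^z=+1$ on the A-leg and $-1$ on the B-leg. In these variables

$$H=\sum_m h(\theta_m)+\sum_{m\ne m'}W_{\sigma_m\sigma_{m'}}(\theta_m-\theta_{m'})-\sum_\sigma\mu_\sigma N_\sigma, \tag{1}$$

$$h(\theta)=-2h_o\cos\theta\,\tau^z-g(\theta)\tau^x,\qquad g(\theta)=2h_r\Big|\cos\frac{\theta-\phi}{2}\Big|,$$

where $W_{\sigma\sigma'}(\theta)=\sum_p\tilde V_{\sigma\sigma'}(p)e^{-ip\theta}$. The bands are $\pm\omega(\theta)$, with $\omega^2=4h_o^2\cos^2\theta+g^2$.

Let $P^\sigma$ project on a leg, and write $\overline O=N^{-1}\sum_m\langle O_m\rangle$ for one-body averages. The total leg currents per particle are

$$j_A=2h_o\overline{P^a\sin\theta},\qquad j_B=-2h_o\overline{P^b\sin\theta}. \tag{2}$$

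A state is anti-chiral if $j_Aj_B>0$.

*Chirality rule for long-range dressing—* For the parameters of Ref. [10], $r_c=4.5\,\mu$m and $\lambda=785$ nm, all ratios $|\tilde V(p)/\tilde V(0)|$ with $p\neq0$ are below $10^{-15}$. We call the case $\tilde V(p\ne0)=0$ the long-range regime. At fixed $N$ the interaction and chemical potentials then depend only on $N_b$. When $V=\tilde V_{aa}(0)+\tilde V_{bb}(0)-2\tilde V_{ab}(0)>0$, they equal $V(N_b-Nn_0)^2$ up to a constant, which defines $n_0$.

**Result 1.** (a) *In the long-range regime, let $\sin\phi\neq0$ and let $L\phi/\pi$ be an integer. For any $N$, interaction strengths and chemical potentials, every Gibbs state at $0<T<\infty$ satisfies*

$$j_A\sin\phi>0>j_B\sin\phi. \tag{3}$$

*Every ground state satisfies the non-strict inequalities.*

(b) *Allow also $\tilde V_{aa}(\pm1),\tilde V_{bb}(\pm1)\ge0$. Let $N,L\to\infty$ with $NV>0$, $N\tilde V_{\sigma\sigma}(1)$ and $n_0$ fixed. Then every limit point of the ground-state currents has $j_Aj_B\le0$.*

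The reason for (a) is that the reflection $\theta\to-\theta$ changes only the inter-leg coupling $g$. Bosons on both legs prefer the side where $g$ is larger, and Eq. (2) turns this common preference into opposite currents. The condition on $L$ removes the mesoscopic persistent current of the ring. For the fluxes $\pi/4$ and $5\pi/4$ of Ref. [10], it holds when $L$ is a multiple of four.

Result 1 excludes the CSF$_p$ phase. The perturbative argument for that phase in Ref. [10] assigns equal shifts to the two band minima, whereas the shifts are opposite (see SM).

*Exact ground-state phases—* The long-range regime can be solved for a large system.

**Result 2.** *Let $N,L\to\infty$ with $V$ bounded, $NV\to u\in(0,\infty]$ and $n_0$ convergent. If $u=\infty$, assume the limit of $n_0$ lies in $(0,1)$. Put $n_s=\lim n_0-h_r^2\cos\phi/(2h_ou)$. If*

$$h_r^2\Big[(1-n_s)^2\cos^2\frac\phi2+n_s^2\sin^2\frac\phi2\Big]<4h_o^2\,n_s(1-n_s), \tag{4}$$

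*the ground-state distribution of $\theta$ converges to two points, $\theta_s=\arcsin(h_r^2\sin\phi/4h_o^2)$ and $\pi-\theta_s$. In that case $N_b/N\to n_s$ and*

$$j_A\to(1-n_s)\frac{h_r^2\sin\phi}{2h_o},\qquad j_B\to-n_s\frac{h_r^2\sin\phi}{2h_o}. \tag{5}$$

*Otherwise the distribution converges to a single point.*

The two-point phase has the two-peak real-space density that Ref. [10] associated with CSF$_p$. Its currents are opposite, however, and they vanish as $h_r\to0$. For single dressing with equal chemical potentials, $n_0\to0$, so this phase requires $\cos\phi<0$. This agrees with the reported growth of that region at $\phi=5\pi/4$. For symmetric double dressing at fixed $V$, Eq. (4) reduces to $h_r<2h_o$ at every flux.

*Anti-chiral currents by common Rydberg dressing—* Equation (2) gives

$$j_A-j_B=2h_o\,\mathrm{Im}\langle\hat\rho\rangle,\qquad \hat\rho=\frac1N\sum_m e^{i\theta_m}.$$

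An interaction that penalizes $|\hat\rho|^2$ therefore drives the two currents toward equality. Such a term arises when both states are dressed to Rydberg levels with the same potential, so that $W_{\sigma\sigma'}=W$ for all $\sigma,\sigma'$. We require

$$U\equiv\frac{W(0)-W(\pi)}2>0,\qquad R(\theta)\equiv W(\theta)-W(0)\cos^2\frac\theta2-W(\pi)\sin^2\frac\theta2\ge0. \tag{6}$$

A repulsive single harmonic, $W=\tilde V(0)+U\cos\theta$, satisfies Eq. (6). So does the full soft-core potential $\propto1/(r_c^6+x^6)$ in an interval around $\lambda=3\sqrt3\,r_c$ (see SM). For $r_c=4.5\,\mu$m this is an effective wavelength of $23\,\mu$m, corresponding to beams that cross at a small angle.

Let $s$ be the unique root with $s\ge\sqrt2h_r$ of

$$2s^2+\frac{h_r^4}{s^2}-4h_o^2-4h_r^2=C,\qquad Ce^{2i\theta_*}\equiv4h_o^2-\frac{h_r^4}{s^2}e^{2i\phi},\quad C\ge0. \tag{7}$$

**Result 3.** *Assume common dressing obeying Eq. (6), $\mu_a=\mu_b$, $\sin2\phi\ne0$ and even $L$. For all $h_o,h_r>0$, as $N,L\to\infty$ at fixed $W$, every ground state has*

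$$j_A,\ j_B\ \to\ j_*=-\frac{h_o^2h_r^4\,s\,\sin2\phi}{C\,[\,s^4-h_r^4\cos^2(\theta_*-\phi)\,]}\neq0. \tag{8}$$

The bosons form two equal clusters at $\theta_*$ and $\theta_*+\pi$, a small version of a soft-core cluster crystal [12]. The inter-leg bonds carry the return current, as Bloch's theorem requires [13]. The limiting forms are

$$j_*\simeq-\frac{h_r^4\sin2\phi}{32h_o^3}\quad(h_r\ll h_o),\qquad j_*\simeq-\frac{h_o^2\sin2\phi}{\sqrt2\,h_r}\quad(h_r\gg h_o).$$

Equation (S7) bounds the deviation from $j_*$ in any low-energy state of a finite system. It shows that the phase survives small state-dependent perturbations. At fixed filling it also survives up to a temperature that does not decrease with system size.

For a single harmonic the onset can be located exactly.

**Result 4.** *Assume common dressing with $R=0$, $\mu_a=\mu_b$ and $\sin2\phi\ne0$. Let $N,L\to\infty$ at fixed $u=NU>0$. There is a threshold $u_c\in(0,\infty)$ such that the limiting ground-state currents are anti-chiral if and only if $u>u_c$. The currents and $u_c$ are given by Eqs. (S10) and (S11).*

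For example, at $h_r=2h_o$ and $\phi=\pi/4$ these formulas give $j_*\approx-0.10\,h_o$ and $u_c\approx3.9\,h_o$. The anti-chiral currents are thus induced by the interaction, and moderate coupling suffices.

*Sliding phases at finite hopping—* In Ref. [10] the sliding insulator is exactly degenerate at zero hopping. Result 2 shows that it does not survive in a large system when $h_o,h_r>0$. The correlation function

$$\frac1N\sum_{i,\sigma}\langle\sigma_i^\dagger\sigma_{i+r}\rangle=\overline{e^{i(\theta-\phi)r}}$$

tends to a sum of at most two undamped plane waves.

A sliding supersolid does survive. In the region (4), a coherent superposition of the two plane waves has the ground-state energy per particle. It carries a density wave $\propto\cos[(\pi-2\theta_s)i+\xi]$ along the ladder. The occupation of each angle commutes with $H$, so $\xi$ can be shifted at exactly zero energy cost. This is the momentum-space counterpart of the stripe phase of spin-orbit-coupled condensates [14].

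Common dressing also allows an extensive degeneracy at finite hopping and finite $N$.

**Result 5.** *Assume common dressing with $R=0$, $\phi=0$, $\mu_a-\mu_b=4h_o-h_r^2/2h_o$ and even $L$. Let $N_0=h_o/U$ and $Q=(N-N_0)/2$ be nonnegative integers. Then the ground-state degeneracy is at least $\binom{Q+L/2-1}{Q}$.*

Indeed, with $\kappa=h_r^2/4h_o$,

$$(2h_o\cos\theta+2h_o-\kappa)^2+g^2=(2h_o\cos\theta+2h_o+\kappa)^2 .$$

The lower band is therefore $-2h_o\cos\theta$ plus a constant. This is the flat-band condition of the sawtooth chain [15], up to a hopping common to both legs.

Up to a constant, the energy of a lower-band Fock state is then $U|\sum_me^{i\theta_m}-N_0|^2$. It vanishes when $N_0$ bosons sit at $\theta=0$ and the rest form $Q$ pairs $(\theta,\theta+\pi)$. Each pair can be moved independently around the zone at no cost. Counting these placements proves the claim. At fixed filling and fixed $N_0$ the degeneracy is exponential in $N$.

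*Conclusion—* We have replaced the mean-field phase diagram of the Rydberg-dressed momentum-space ladder by exact statements. Long-range dressing gives only counter-propagating equilibrium currents, with one or two occupied positions in a large system. Common dressing on the scale of the lattice period gives an anti-chiral ground state. Among repulsive interactions with $|p|\le1$, Result 1 shows that the inter-leg term $\tilde V_{ab}(\pm1)$ is necessary for this in a large system.

We have not determined whether purely intra-leg terms with $|p|\ge2$ can have the same effect. The degeneracy in Result 5 requires tuning. As in Ref. [10], atomic motion is neglected. Our results concern equilibrium and do not restrict the transient currents after a quench.

---

# Supplementary Material

## S-1. The Hamiltonian in the position basis

For $q\in(-\pi,\pi]\cap2\pi\mathbb Z/L$, put

$$a_l=L^{-1/2}\sum_qe^{iql}a_q,\qquad b_l=L^{-1/2}\sum_qe^{iq(l+1/2)}b_q .$$

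Then

$$\sum_l\sigma_l^\dagger\sigma_{l+p}=\sum_qe^{ipq}\sigma^\dagger_q\sigma_q,\qquad \sum_la_l^\dagger(b_l+b_{l-1})=\sum_q2\cos(q/2)\,a_q^\dagger b_q .$$

Setting $\theta=q+\phi$ gives Eq. (1). Summing the bond currents $2h_o\,\mathrm{Im}\langle e^{i\phi}a_l^\dagger a_{l+1}\rangle$ and $-2h_o\,\mathrm{Im}\langle e^{i\phi}b_l^\dagger b_{l+1}\rangle$ gives Eq. (2).

The averages $\overline O$ of matrix functions $O(\theta)$ define a positive $2\times2$ matrix-valued measure of unit mass on the circle. Such measures form a weakly compact set. Hence, if $M(\theta)\ge0$ is continuous and $\overline M\to0$, every limit measure is supported on the null vectors of $M$. We use this in Secs. S-4 and S-6.

The soft-core potential has the transform $\tilde V(p)\propto v_p$, with a positive prefactor for repulsion. Summing the three residues in the upper half plane gives

$$v_p=z^{2p}+2z^p\sin\big(\sqrt3\,pk_cr_c+\pi/6\big),\qquad z=e^{-k_cr_c},\quad p\ge0. \tag{S1}$$

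In Ref. [10], $k_cr_c\approx36$, so $|v_p/v_0|\le\frac32e^{-36p}$. By Duhamel's formula, a perturbation $\delta H$ changes a Gibbs current per particle by at most $4h_o\|\delta H\|/T$. The omitted harmonics are therefore negligible.

## S-2. Chirality rule: Result 1(a)

Since $L\phi/\pi$ is an integer, the allowed angles are invariant under $\theta\to-\theta$. Write $H=D-\sum_mg(\theta_m)\tau_m^x$. The part $D$ is diagonal in angles and pseudospins, and it depends on the angles only through $\cos\theta_m$. Also

$$g(\theta)^2-g(-\theta)^2=4h_r^2\sin\theta\sin\phi. \tag{S2}$$

**Gibbs states.** The bosonic trace of $Oe^{-H/T}$ is $\frac1{N!}\sum_{\mathcal P}\mathrm{Tr}[\mathcal P\,Oe^{-H/T}]$, where $\mathcal P$ runs over permutations. Take $O=P_1^\sigma\sin\theta_1$ and expand in powers of $g$. The Dyson series converges absolutely.

A term is specified by $\mathcal P$, a history of pseudospin flips, and angles that are constant on the cycles of $\mathcal P$. Its weight is

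$$\prod_mg(\theta_m)^{k_m}\exp\Big(-\int_0^{1/T}D\,dt\Big)\ge0,$$

where $k_m$ counts the flips of particle $m$.

Pair each term with the one in which the angle is reflected on the cycle containing particle 1. The exponential is unchanged. The pair therefore contributes a nonnegative multiple of

$$\sin\theta_1\,[g(\theta_1)^k-g(-\theta_1)^k],$$

where $k$ is the number of flips on that cycle. By Eq. (S2), this vanishes or has the sign of $\sin\phi$. It is nonzero for the identity permutation with $k=2$ and $\sin\theta_1\ne0$. Thus $\overline{P^\sigma\sin\theta}\,\sin\phi>0$ on both legs, which is Eq. (3).

**Ground states.** At fixed angles $\boldsymbol\theta$, $H$ is a $2^N\times2^N$ matrix with nonpositive off-diagonal entries. Its lowest eigenvalue $E(\boldsymbol\theta)$ has a nonnegative unit eigenvector $\psi$, which symmetrization cannot annihilate. The bosonic ground energy is therefore $\min E(\boldsymbol\theta)$, and every ground state is supported on minimizing angles.

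Suppose $\sin\theta_m\sin\phi<0$ for some $m$. Reflecting $\theta_m$ changes the matrix to $H'=H-\delta\,\tau_m^x$ with $\delta>0$, so $\langle\psi|H'|\psi\rangle\le E(\boldsymbol\theta)$. If the lowest eigenvalue did not strictly decrease, $\psi$ would be an eigenvector of both matrices with the same eigenvalue. Then $\tau^x_m\psi=0$, which is impossible. Hence every minimizer has $\sin\theta_m\sin\phi\ge0$ for all $m$, and Eq. (2) gives the claim. ∎

**Comparison with Ref. [10].** For $h_r\ll h_o$, the maxima of $\omega$ lie at $\theta\simeq\delta_0$ and $\theta\simeq\pi-\delta_0$, with $\delta_0=h_r^2\sin\phi/4h_o^2$. They move in opposite directions from $0$ and $\pi$. The Supplementary Material of Ref. [10] gives both shifts the same sign, which reverses the B-leg current.

## S-3. Intra-leg harmonics: Result 1(b)

Take $\theta\in(\phi-\pi,\phi+\pi]$ and define

$$n_\sigma=\overline{P^\sigma},\qquad\rho_\sigma=\overline{e^{i\theta}P^\sigma},\qquad w=\tfrac12\overline{e^{i\theta/2}\tau^x}.$$

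Put $u=NV$ and $u_\sigma=2N\tilde V_{\sigma\sigma}(1)$. By Jensen's inequality, the energy per particle is at least

$$\mathcal E=-2h_o\mathrm{Re}(\rho_a-\rho_b)-4h_r\mathrm{Re}(e^{-i\phi/2}w)+u(n_b-n_0)^2+\sum_\sigma u_\sigma|\rho_\sigma|^2,$$

up to a state-independent constant and an error $O(1/N)$. Product states attain $\mathcal E$ up to $O(1/N)$.

If $n_an_b=0$ at a limit point, one current vanishes and there is nothing to prove. For $n_an_b>0$, we claim that the attainable limiting moments are exactly those with

$$\Big|\rho_a-\frac{w^2}{n_b}\Big|\le n_a-\frac{|w|^2}{n_b},\qquad\Big|\rho_b-\frac{w^2}{n_a}\Big|\le n_b-\frac{|w|^2}{n_a}. \tag{S3}$$

The argument is an instance of positive matrix completion [16].

*Necessity.* The moments depend only on the real part of the matrix-valued measure, which is again positive. In the inner product that it defines, consider

$$f_0=|a\rangle,\qquad f_{\pm1}=e^{\pm i\theta/2}|b\rangle,\qquad f_2=e^{i\theta}|a\rangle .$$

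Their squared norms are $n_a$ for $f_0,f_2$ and $n_b$ for $f_{\pm1}$. Moreover,

$$(f_{-1},f_0)=(f_0,f_1)=(f_1,f_2)=w,\qquad(f_{-1},f_1)=\rho_b,\qquad(f_0,f_2)=\rho_a .$$

Taking a Schur complement of the middle entry shows that Eq. (S3) is equivalent to positivity of the Gram matrices of $(f_0,f_1,f_2)$ and $(f_{-1},f_0,f_1)$.

*Sufficiency.* Given Eq. (S3), realize both triples in $\mathbb C^3$ with common $f_0,f_1$. The pairs $(f_{-1},f_0)$ and $(f_1,f_2)$ have equal Gram matrices, so a unitary maps the first pair to the second. Let $|k\rangle$ and $e^{i\theta_k}$ be its eigenvectors and eigenvalues. Placing the spinor $(\langle k|f_0\rangle,\,e^{-i\theta_k/2}\langle k|f_1\rangle)$ at $\theta_k$ reproduces all the moments. Moving the $\theta_k$ to nearby distinct allowed angles gives an orbital whose moments differ by $o(1)$.

Ground-state limit points therefore minimize $\mathcal E$ subject to Eq. (S3). At fixed $n_\sigma$ and $w$, the two $\rho_\sigma$ vary independently over disks whose centers are positive multiples of $w^2$.

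If $u_\sigma>0$, the optimal $\rho_\sigma$ is the point of its disk nearest to the real number $\pm h_o/u_\sigma$. It lies on the segment from that number to the center. If $u_\sigma=0$, it differs from the center by a real number. In both cases $\mathrm{Im}\rho_\sigma$ is a nonnegative multiple of $\mathrm{Im}\,w^2$. Hence $j_Aj_B=-4h_o^2\,\mathrm{Im}\rho_a\,\mathrm{Im}\rho_b\le0$. ∎

## S-4. Ground-state phases: Result 2

**Band minima.** For real $\nu$, the lower eigenvalue of $h+\nu P^b$ is $\nu/2-\sqrt G$, where

$$G=(2h_o\cos\theta+\nu/2)^2+g^2=\text{const}-4h_o^2(\sin\theta-\varsigma)^2+2h_o(\nu-\nu_s)\cos\theta .$$

Here $\varsigma=h_r^2\sin\phi/4h_o^2$ and $\nu_s=-h_r^2\cos\phi/h_o$.

For $\nu\ne\nu_s$, a maximum of $G$ has $(\nu-\nu_s)\cos\theta\ge0$. On that half circle $G$ is strictly concave in $\sin\theta$, so the maximum is unique. For $\nu=\nu_s$ there are two maxima, $\theta_s$ and $\pi-\theta_s$, if $|\varsigma|<1$, and one otherwise.

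Put

$$\alpha=2h_o+\frac{h_r^2}{h_o}\cos^2\frac\phi2,\qquad\beta=2h_o+\frac{h_r^2}{h_o}\sin^2\frac\phi2 .$$

The matrix $h+\nu_sP^b+\alpha$ has trace $\alpha+\beta$ and determinant $4h_o^2(\sin\theta-\varsigma)^2$. For $|\varsigma|<1$, its two null vectors have B-leg weights

$$n_\mp=\frac{\alpha\mp2h_o\cos\theta_s}{\alpha+\beta}.$$

Direct expansion gives

$$[(\alpha+\beta)n-\alpha]^2-4h_o^2(1-\varsigma^2)=\frac{\alpha+\beta}{h_o}\Big\{h_r^2\Big[(1-n)^2\cos^2\frac\phi2+n^2\sin^2\frac\phi2\Big]-4h_o^2n(1-n)\Big\}.$$

So Eq. (4) is equivalent to $|\varsigma|<1$ and $n_-<n_s<n_+$.

**Choice of $\nu$.** Let $\varepsilon(\nu)$ be the minimum over $\theta$ of the lower eigenvalue. It is concave, and its superdifferential is the interval spanned by the B-leg weights of the minimizing states. This monotone graph decreases from 1 to 0. It therefore meets the line $n=\lim n_0+\nu/2u$ at some point $(\nu,n)$.

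If Eq. (4) holds, that point is $(\nu_s,n_s)$, and $n$ is a proper mixture of two weights. Otherwise $n$ is the weight of a single minimizing state. In either case exactly one mixture of minimizing states has B-leg weight $n$.

**Energy.** With $n_N=n_0+\nu/(2NV)\to n$, we have exactly

$$H=\sum_m\big[h+\nu P^b-\varepsilon(\nu)\big]_m+V(N_b-Nn_N)^2+\text{const}. \tag{S4}$$

Both terms are nonnegative. We now construct a state in which both are $o(N)$.

Let $\varphi$ be the coherent superposition of the minimizing states with the weights of that mixture, with angles rounded to allowed values. Write $\varphi=\sqrt{1-n}\,\varphi_a+\sqrt n\,\varphi_b$, where $\varphi_\sigma$ is normalized and lives on leg $\sigma$. Let $|k\rangle$ contain $k$ bosons in $\varphi_b$ and $N-k$ in $\varphi_a$. Take the uniform superposition of $|k\rangle$ over the $\lceil N^{1/4}\rceil$ consecutive integers in $[0,N]$ nearest to $Nn_N$.

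The off-diagonal one-body elements are $\sqrt{(k+1)(N-k)}/N\to\sqrt{n(1-n)}$. The normalized one-body density matrix therefore differs from $|\varphi\rangle\langle\varphi|$ by $o(1)$, and the first term of Eq. (S4) is $o(N)$.

For $u=\infty$ the second term is $O(V\sqrt N)=o(N)$. For finite $u$ it is $o(N)$ because $V=O(1/N)$ and $k-Nn_N=o(N)$.

Both terms are thus $o(N)$ in every ground state. By Sec. S-1, the limit measure is a mixture of minimizing states, and its B-leg weight is $n$. In the two-point phase $\sin\theta=\varsigma$ on its support, which gives Eq. (5). The trial state, with an arbitrary relative phase $\xi$ in $\varphi$, is the sliding supersolid of the main text. ∎

## S-5. Anti-chiral ground state: Result 3

The proof bounds the interaction below by a single harmonic, as in linear-programming bounds for point configurations [17]. It bounds the band by a single harmonic in the same way.

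**A bound on the band.** At $s^2=2h_r^2$, the left side of Eq. (7) equals $h_r^2/2-4h_o^2\le C$. For large $s$ it exceeds $C$, so a root exists. Define

$$d(\theta)=\frac{h_r^2}{s}\cos(\theta-\phi),\qquad\ell(\theta)=s+d(\theta),$$

so that $s/2\le\ell\le3s/2$. Expanding in harmonics and using Eq. (7) gives

$$\ell^2-\omega^2=s^2-2h_r^2+d^2-4h_o^2\cos^2\theta=C\sin^2(\theta-\theta_*). \tag{S5}$$

Thus $\omega\le\ell$, with equality at $\theta_*$ and $\theta_*+\pi$. It follows that $2s=\max_\theta[\omega(\theta)+\omega(\theta+\pi)]$. This proves uniqueness of the root and gives $s\ge2h_o$.

Since $\sin2\phi\neq0$, we have $C>0$ and $\sin2\theta_*=-h_r^4\sin2\phi/(s^2C)\ne0$. The matrix $M=h+\ell$ satisfies

$$\frac{C\sin^2(\theta-\theta_*)}{3s}\le M\le2\ell .$$

**Energy.** Put $u=NU$. After dropping a constant,

$$H=\sum_mh(\theta_m)+Nu|\hat\rho|^2+\sum_{m\ne m'}R(\theta_m-\theta_{m'}).$$

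Consider any state with $\langle H\rangle\le N(\eta-s)$, where $\eta\ge0$, and put $r^2=\langle|\hat\rho|^2\rangle$. Since $R\ge0$,

$$\overline M+ur^2\le\eta+\frac{h_r^2}{s}\,r .$$

Using $h_r^2r/s\le ur^2/2+h_r^4/(2us^2)$, we obtain

$$\overline M+\frac u2r^2\le\zeta\equiv\eta+\frac{h_r^4}{2us^2}. \tag{S6}$$

**Currents.** By Eq. (2), $j_{A,B}=h_o\overline{\tau^z\sin\theta}\pm h_o\overline{\sin\theta}$, and $|\overline{\sin\theta}|\le r$.

The anticommutator $\{\tau^z,M\}=2\ell\tau^z-4h_o\cos\theta$ gives

$$\tau^z\sin\theta=h_oF+\frac{\sin\theta}{2\ell}\{\tau^z,M\},\qquad F(\theta)=\frac{\sin2\theta}{\ell(\theta)} .$$

Since $M^2/\ell^2\le4M/s$, the Cauchy–Schwarz inequality bounds the average of the last term by $2\sqrt{\zeta/s}$.

Let $F_0+F_1\cos(\theta-\theta_*)$ agree with $F$ at $\theta_*$ and $\theta_*+\pi$. Then

$$F_0=\frac{s\sin2\theta_*}{s^2-d(\theta_*)^2}=\frac{j_*}{h_o^2},\qquad|F_1|\le\frac2{3s},\qquad|F'|\le\frac6s .$$

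The distance from $\theta$ to the nearer of these two points is at most $\frac\pi2|\sin(\theta-\theta_*)|$. Therefore

$$|F-F_0-F_1\cos(\theta-\theta_*)|\le\frac{10\pi}{3s}|\sin(\theta-\theta_*)| .$$

Equation (S6) gives $\overline{\sin^2(\theta-\theta_*)}\le3s\zeta/C$ and $r\le\sqrt{2\zeta/u}$. Combining the estimates and using $h_o\le s/2$ yields

$$|j_{A,B}-j_*|\le h_o\sqrt\zeta\left[\frac2{\sqrt u}+\frac{2+19h_o/\sqrt C}{\sqrt s}\right]. \tag{S7}$$

**Trial state.** Divide the bosons as evenly as possible between the lower-band modes at $\theta'$ and $\theta'+\pi$, where $\theta'$ is the allowed angle nearest to $\theta_*$. Because $R(0)=R(\pi)=0$, this state has $\eta=O(N^{-1}+L^{-2})$. The same holds for every ground state. Since $u=NU\to\infty$, Eq. (S7) proves Result 3. ∎

A perturbation $\delta H$ increases $\eta$ by at most $2\|\delta H\|/N$. A Gibbs state increases it by at most $(T/N)\ln\binom{N+2L-1}{N}$, which is $O(T)$ at fixed filling. This proves the stability claims in the main text.

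**The soft-core potential.** In Fourier components,

$$R=2\sum_{p\ge2\text{ even}}\tilde V(p)(\cos p\theta-1)+2\sum_{p\ge3\text{ odd}}\tilde V(p)(\cos p\theta-\cos\theta).$$

The inequality $|\sin k\theta|\le k|\sin\theta|$ bounds each bracket in modulus by $\frac12p^2\sin^2\theta$. Hence

$$R\ge\sin^2\theta\,\Big[-4\tilde V(2)-\sum_{p\ge3}p^2|\tilde V(p)|\Big].$$

At $\lambda=3\sqrt3\,r_c$, Eq. (S1) has $0.298<z<0.3$. It gives $v_p=z^{2p}-2z^p$ for $p\equiv2\pmod3$ and $v_p=z^{2p}+z^p$ otherwise. Thus $-4v_2>0.67$, while

$$\sum_{p\ge3}p^2|v_p|\le9v_3+16v_4+2\sum_{p\ge5}p^2(0.3)^p<0.25+0.14+0.21=0.60 .$$

So $R\ge0$. Also $U\propto\sum_{p\ge1\text{ odd}}v_p>0.38-0.60/9>0$. The inequalities between coefficients are strict, so Eq. (6) holds on an interval of $\lambda$.

## S-6. The anti-chiral threshold: Result 4

The map $(\theta,\phi)\to(-\theta,-\phi)$ reverses both currents. Shifting $\theta$ and $\phi$ by $\pi$ and exchanging the legs exchanges the currents. We may therefore assume $0<\phi<\pi/2$.

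**Extension of the band to the disk.** Put $\kappa_y=s^2-2h_r^2$ and $\kappa_x=4h_o^2-\kappa_y$. Evaluating Eq. (S5) at $\phi+\pi/2$ and at $\theta_*$ shows that both are positive.

With $(x,y)=(\cos\theta,\sin\theta)$, Eq. (S5) says that the quadratic form

$$-\kappa_xx^2+\kappa_yy^2+\frac{h_r^4}{s^2}(x\cos\phi+y\sin\phi)^2$$

is singular. Its vanishing determinant gives $s^2=h_r^4(\cos^2\phi/\kappa_x-\sin^2\phi/\kappa_y)$.

Set $x_0=-h_r^2\cos\phi/\kappa_x$ and $y_0=h_r^2\sin\phi/\kappa_y$, and define $Z\ge0$ on the unit disk by

$$\begin{aligned}Z^2&=\kappa_x(x-x_0)^2-\kappa_y(y-y_0)^2\\&=4h_o^2x^2+2h_r^2(1+x\cos\phi+y\sin\phi)+\kappa_y(1-x^2-y^2).\end{aligned} \tag{S8}$$

On the unit circle $Z=\omega>0$, which forces $x_0<-1$. Hence $Z$ is the geometric mean of two affine functions that are positive on the disk. It is concave, and each tangent plane touches it exactly along a line through $\rho_0=(x_0,y_0)$. We identify points of the disk with complex numbers.

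By Jensen's inequality,

$$\frac{\langle H\rangle}{N}\ge\mathcal F(\langle\hat\rho\rangle),\qquad \mathcal F(\rho)=u|\rho|^2-Z(\rho). \tag{S9}$$

The function $\mathcal F$ is strictly convex, so it has a unique minimizer $\rho=(X,Y)$ on the disk.

**The minimizer.** An interior minimizer solves $\nabla Z=2u\rho$. This condition is equivalent to $X>0$ and

$$Y=\frac{h_r^2X\sin\phi}{h_r^2\cos\phi+4h_o^2X},\qquad u=\frac{\kappa_x+h_r^2\cos\phi/X}{2Z(X,Y)} . \tag{S10}$$

Along this curve $Y$ increases with $X$. So does $Z$, because $dZ=2u(X\,dX+Y\,dY)$. Thus $u$ decreases strictly from $\infty$ at $X=0$ to a value $u_1>0$ where $|\rho|=1$.

For $u\le u_1$ the minimizer lies on the circle, and a single lower-band condensate attains Eq. (S9) in the limit. Then $|\langle\hat\rho\rangle|\to1$ in every ground state, so the angles concentrate at one point. Equation (2) gives $j_Aj_B\le0$.

For $u>u_1$, let $\ell_\rho$ be the tangent plane of $Z$ at $\rho$, restricted to the circle. Then

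$$\frac{\langle H\rangle}{N}-\mathcal F(\rho)=\overline{h+\ell_\rho}+u\langle|\hat\rho-\rho|^2\rangle .$$

Both terms are nonnegative. The null vectors of $h+\ell_\rho$ are the lower-band states at the two ends of the chord through $\rho$ whose extension passes through $\rho_0$. Occupying these two states with mean position $\rho$ makes both terms $o(1)$. By Sec. S-1, every ground state converges to this mixture.

**Currents.** Parametrize the chord as $\rho_0+t(\rho-\rho_0)$, with ends $t_1,t_2>0$. At these ends $\omega=tZ(\rho)$ and $\langle\tau^z\rangle=2h_ox/\omega$, and the mixture has $\overline t=1$. Evaluating the quadratic $|\rho_0+t(\rho-\rho_0)|^2-1$ at $t=0$ and $t=1$ gives

$$\overline{1/t}=\frac{t_1+t_2-1}{t_1t_2}=1+\frac{1-|\rho|^2}{|\rho_0|^2-1}.$$

Also $\overline{xy/t}=XY+x_0y_0(\overline{1/t}-1)$. Therefore

$$j_{A,B}=\frac{2h_o^2}{Z}\Big[XY-K(1-|\rho|^2)\Big]\pm h_oY,\qquad K=\frac{|x_0|\,y_0}{|\rho_0|^2-1}>0. \tag{S11}$$

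Equation (S8) gives $Z\ge2h_oX$, so $j_B<0$ throughout. The product $Zj_A$ increases strictly with $X$. It is negative at $X=0$ and positive at $|\rho|=1$, so it has exactly one zero.

Equation (S10) evaluated at that zero defines $u_c\in(u_1,\infty)$. Both currents are negative precisely when $u>u_c$. ∎
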